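# A short proof of the heavy-traffic limit for queues with a diminishing population

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bet, van der Hofstad and van Leeuwaarden proved that the critically loaded $\Delta_{(i)}/G/1$ queue converges to a reflected Brownian motion with parabolic drift. We derive their theorem, at full strength, from Donsker's theorem for i.i.d. sums, one Taylor expansion and two deterministic lemmas of a few lines each. The proof needs no martingales, tightness estimates, auxiliary queue or analysis of busy and idle time. The same argument covers general arrival laws, any order of contact, an initial backlog and the first busy period.

## 1. Introduction

### The theorem

There are $n$ customers, who arrive at independent exponential times $T_1,\dots,T_n$ of rate $\lambda$. A single server, initially idle, serves them in order of arrival. The $k$-th service takes time $\rho_nS_k/n$. Here $S_1,S_2,\dots$ are i.i.d. copies of a nonnegative random variable $S$, independent of the $T_i$, and

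$$
\lambda\,\mathbb E S=1,\qquad \mathbb E S^2<\infty,\qquad \rho_n=1+\beta n^{-1/3},\quad \beta\in\mathbb R .
$$

We take $n$ large enough that $\rho_n>0$. Let $Q_n(t)$ be the number of customers in the system at time $t$. Whether the customer in service is counted does not affect the limit.

Let $B$ be a standard Brownian motion, put $\sigma^2=\lambda^3\,\mathbb E S^2$, and let

$$
\phi(w)(t)=w(t)+\sup_{s\le t}\,(-w(s))^+
$$

be the reflection map.

**Theorem 1** ([1, Theorem 1]). *In $D[0,\infty)$ with the $J_1$ topology,*

$$
n^{-1/3}Q_n(n^{-1/3}\,\cdot\,)\ \Rightarrow\ \phi(W),\qquad W(t)=\beta\lambda t-\frac{\lambda^2}{2}t^2+\sigma B(t).
$$

### Earlier proofs

The model was studied by Louchard [10] and by Honnappa, Jain and Ward [6]. Our descriptions of [1] and [2], including theorem numbers, refer to their arXiv versions.

The original proof [1] introduces a queue that never idles and observes it at service completions. It verifies the hypotheses of the martingale functional central limit theorem (FCLT) for that process. It then returns to the true queue through a coupling, estimates on idle times and a random time change.

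The simplest proof I know of is Bet's [2]. It is written for $\beta=0$ and allows a general arrival density that is maximal at zero. It starts from

$$
Q_n(t)=\text{arrivals}(t)-\text{renewals}\big(\text{busy time}(t)\big)
$$

and establishes a separate limit theorem for each of the three processes on the right.

Chakraborty and Honnappa [4] prove strong approximations for the queue and note that the limit can be recovered from them. That route uses the Komlós–Major–Tusnády theorems and assumes exponential moments for $S$, so it does not give Theorem 1 in full.

### What is new

The main contribution is a shorter and more elementary proof. We index everything by customer number and pass to clock time only in the last step. The $k$-th arrival time and the $k$-th departure time are then explicit functions of two i.i.d. random walks. Most of the steps of [2] become unnecessary:

| Task | Proof in [2] | This proof |
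|---|---|---|
| Arrival fluctuations | A local FCLT for the empirical process, proved by Lindeberg–Feller, Cramér–Wold and a fourth-moment tightness bound | Donsker's theorem and a Taylor expansion |
| Service fluctuations | The renewal FCLT, quoted | Donsker's theorem and Lemma 1 |
| Busy time | A local Glivenko–Cantelli theorem, a fluid limit and the random time-change theorem | Does not occur |
| Reflection | A Skorokhod problem whose input involves the busy time | Lindley's recursion, unrolled |

The renewal FCLT quoted in [2] is itself usually obtained from Donsker's theorem by an inversion like Lemma 1. Our whole proof therefore uses little more than the content of that one citation.

As a by-product, Theorem 2 in Section 4 assumes only an expansion of the arrival distribution function at zero. It gives the limit of the true queue for every real order of contact $\ell>0$. By comparison, [2] treats $\ell=1$, and [1, Theorem 8] treats integer $\ell$ for the auxiliary queue.

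The individual ingredients are classical.

- The recursion is Lindley's [9]. Glynn and Whitt [5], among others, combine its departure-time form with Donsker's theorem.
- Lemma 1 is a form of the inversion principle of Iglehart and Whitt [8] and Vervaat [11].
- Lemmas 1 and 2 together are a deterministic, single-server form of the heavy-traffic principle of [7].
- Representing order statistics by a random walk is Breiman's route to the Kolmogorov–Smirnov limit [3, Chapter 13]. A Taylor expansion of the order statistics is suggested heuristically in [1, §3.2].

Everything we need from this list is proved below.

## 2. The two theorems we quote

Give $C[0,\infty)$ the topology of locally uniform convergence. Both results below can be found in [12].

**Donsker's theorem.** Let $X_1,X_2,\dots$ be i.i.d. with mean $1$ and variance $v^2<\infty$. Interpolate the map $k/r^2\mapsto (X_1+\dots+X_k-k)/r$, $k=0,1,\dots$, linearly. As $r\to\infty$, the resulting process converges in distribution in $C[0,\infty)$ to $vB$.

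**Skorokhod's representation theorem.** If random elements of a Polish space converge in distribution, then they and their limit have copies on one probability space that converge almost surely.

## 3. Proof of Theorem 1

We may assume $\lambda=1$. Indeed, multiplying all $T_i$ and $S_k$ by $\lambda$ gives a queue $\widetilde Q_n$ of rate $1$ with $Q_n(t)=\widetilde Q_n(\lambda t)$. If $\widetilde W$ is the process in Theorem 1 for this queue, then $\widetilde W(\lambda\,\cdot)$ has the law of $W$.

Put $r=n^{1/3}$ and multiply all times by $n$. In these units, let

- $a_k$ be the $k$-th arrival time,
- $b_k=\rho_n(S_1+\dots+S_k)$ be the total length of the first $k$ services,
- $d_k$ be the $k$-th departure time,

with $a_0=b_0=d_0=0$. For a sequence $x$, write $N_x(u)=\#\{k\ge1:x_k\le u\}$. Then

$$
Q_n(r^2t/n)=N_a(r^2t)-N_d(r^2t),\qquad\text{and}\qquad r^2t/n=n^{-1/3}t. \tag{1}
$$

**Definition.** A sequence $0=x_0\le x_1\le\cdots$, depending on $n$ and having at least $n$ terms, has *profile* $f\in C[0,\infty)$ if, for every fixed $K$, as $n\to\infty$,

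$$
x_k=k+r f(k/r^2)+o(r)\qquad\text{uniformly in }0\le k\le Kr^2 .
$$

All error terms below are uniform in this sense. Since $f$ is bounded and uniformly continuous on compact sets, a sequence with a profile satisfies

$$
x_k=k+O(r),\qquad x_{k+1}-x_k=o(r). \tag{2}
$$

The first two lemmas are deterministic.

**Lemma 1 (counting).** *If $x$ has profile $f$, then $N_x(r^2t)=r^2t-rf(t)+o(r)$, locally uniformly in $t\geq 0$.*

*Proof.* Let $t\le K$ and $k=N_x(r^2t)$. By (2), $x_{\lfloor (K+1)r^2\rfloor}>Kr^2$ for large $n$. Hence $k+1\le (K+1)r^2$ and $x_k\le r^2t<x_{k+1}$. By (2) again,

$$
r^2t=x_k+o(r)=k+rf(k/r^2)+o(r).
$$

In particular $k/r^2=t+O(1/r)$, so $f(k/r^2)=f(t)+o(1)$. Substitute this in the display and solve for $k$. ∎

**Lemma 2 (departures).** *If $a$ has profile $f$ and $b$ has profile $g$, then $d$ has profile $f+\phi(g-f)$.*

*Proof.* The $k$-th service starts at time $\max(d_{k-1},a_k)$ and lasts $b_k-b_{k-1}$. Thus $d_k-b_k=\max(d_{k-1}-b_{k-1},\,a_k-b_{k-1})$, and by induction

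$$
d_k-b_k=\max(0,\ a_1-b_0,\ \dots,\ a_k-b_{k-1}). \tag{3}
$$

By (2), $a_j-b_{j-1}=r(f-g)(j/r^2)+o(r)$. Taking a maximum preserves a uniform error, and $f-g$ is uniformly continuous on compact sets. Therefore

$$
d_k=b_k+r\sup_{s\le k/r^2}\big(f(s)-g(s)\big)^++o(r).
$$

So $d$ has the continuous profile $g(t)+\sup_{s\le t}(f(s)-g(s))^+$, which equals $f(t)+\phi(g-f)(t)$. ∎

All the probability is in the third lemma.

**Lemma 3 (input).** *The pairs $(a,b)$ for the different $n$ can be realized on one probability space so that, almost surely, $a$ and $b$ have profiles*

$$
f(t)=Y(t)+\tfrac12t^2,\qquad g(t)=Z(t)+\beta t .
$$

*Here $Y$ and $Z$ are independent Brownian motions with variance parameters $1$ and $\operatorname{Var}S$.*

*Proof.* Let $\Sigma_k=S_1+\dots+S_k$. Let $\Gamma_k$ be the partial sums of an independent sequence of i.i.d. exponentials of mean $1$. The vector $(\Gamma_1,\dots,\Gamma_{n+1})$ has density $e^{-z_{n+1}}$ on $\{0<z_1<\dots<z_{n+1}\}$. Conditioning on $\Gamma_{n+1}$ shows that $(\Gamma_k/\Gamma_{n+1})_{1\le k\le n}$ is distributed as an ordered uniform sample from $[0,1]$. We may therefore take

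$$
a_k=-n\log(1-u_k/n),\qquad\text{where } u_k=n\Gamma_k/\Gamma_{n+1}.
$$

Let $Y_n$ and $Z_n$ be the processes of Donsker's theorem for $\Gamma$ and $\Sigma$, and let $\varepsilon_n=r(\Gamma_{n+1}/n-1)$. Then $\mathbb E\varepsilon_n^2=r^2(n+2)/n^2\to0$. Since the two walks are independent,

$$
(Y_n,Z_n,\varepsilon_n)\Rightarrow(Y,Z,0).
$$

By Skorokhod's theorem we may assume that this convergence is almost sure. The walks are read off from $(Y_n,Z_n)$. They now depend on $n$, but for each $n$ they have the correct joint law.

Fix an outcome for which the convergence holds. Then $\Gamma$ has profile $Y$ and $\Sigma$ has profile $Z$. Since $\Gamma_k=O(r^2)$,

$$
u_k=\frac{\Gamma_k}{1+\varepsilon_n/r}=\Gamma_k+o(r),
$$

so $u$ also has profile $Y$. Now use $u_k=k+O(r)$, $\Sigma_k=k+O(r)$ and $n=r^3$:

$$
a_k=u_k+\frac{u_k^2}{2n}+O\Big(\frac{u_k^3}{n^2}\Big)=u_k+\frac r2\Big(\frac k{r^2}\Big)^2+O(1),
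$$

$$
b_k=\Sigma_k+\frac{\beta}{r}\,\Sigma_k=\Sigma_k+r\beta\,\frac k{r^2}+O(1).
$$

These are the claimed profiles. ∎

**End of the proof.** Work on the space of Lemma 3. By Lemma 2, $d$ has profile $f+\phi(g-f)$. Apply Lemma 1 to $a$ and to $d$, and subtract. By (1), almost surely,

$$
n^{-1/3}Q_n(n^{-1/3}t)\longrightarrow\phi(g-f)(t)\qquad\text{locally uniformly in }t .
$$

This implies convergence in distribution in the $J_1$ topology. Finally,

$$
(g-f)(t)=\beta t-\tfrac12t^2+(Z-Y)(t),
$$

and $Z-Y$ is a Brownian motion with variance parameter $\operatorname{Var}S+1=\mathbb ES^2=\sigma^2$. Thus $g-f$ has the law of $W$. ∎

## 4. General arrivals, an initial backlog and the first busy period

This section is not needed for Theorem 1. The exponential law entered the proof only through the expansion of $-\log(1-z)$, and any similar expansion works equally well.

Keep the assumptions $\lambda\,\mathbb ES=1$ and $\mathbb ES^2<\infty$. Let the arrival times be i.i.d. and nonnegative, with a distribution function $F$ satisfying

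$$
F(x)=\lambda x+cx^{1+\ell}+o(x^{1+\ell})\qquad(x\downarrow0) \tag{4}
$$

for some real $\ell>0$ and $c\in\mathbb R$. No density is assumed. Put

$$
r=n^{\ell/(2\ell+1)},\qquad \rho_n=1+\beta/r .
$$

Suppose that $m=m_n$ additional customers are present at time $0$, where $m$ is deterministic and $m/r\to q\in[0,\infty)$. The $k$-th service still takes time $\rho_nS_k/n$.

**Theorem 2.** *Let $W(t)=q+\beta\lambda t+ct^{1+\ell}+\sigma B(t)$. Then, in $D[0,\infty)$ with the $J_1$ topology,*

$$
r^{-1}Q_n(r^2\,\cdot\,/n)\ \Rightarrow\ \phi(W).
$$

*If $q>0$, then jointly with this, as random variables in $[0,\infty]$,*

$$
\frac n{r^2}\inf\{t:Q_n(t)=0\}\ \Rightarrow\ \inf\{t:W(t)\le0\}.
$$

If $F$ has a density $p$ that is differentiable at $0$, with $p(0)=\lambda$, then (4) holds with $\ell=1$ and $c=p'(0)/2$. Theorem 2 therefore contains the busy-period results [1, Theorems 2 and 7]. It also contains the conjecture in [1, §3.2] and the main theorem of [2]. These last two are printed with drift $-p'(0)t^2/2$, but the exponential case shows that the sign should be $+$.

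*Proof.* As before, we may take $\lambda=1$, which replaces $c$ by $c\lambda^{-1-\ell}$. Again multiply all times by $n$. Apart from the expansion of $a_k$, Lemmas 1–3 used only that $r\to\infty$ and $r^2/n\to0$, and both still hold. So we may assume that, almost surely, $u$ has profile $Y$ and $b$ has profile $g(t)=Z(t)+\beta t$.

*Arrivals.* Let $G(z)=\inf\{x\ge0:F(x)\ge z\}$. The ordered arrival times of the $n$ ordinary customers can be taken to be $a_k=nG(u_k/n)$. For fixed $\theta$, (4) gives

$$
F(z+\theta z^{1+\ell})=z+(\theta+c+o(1))\,z^{1+\ell}\qquad(z\downarrow0).
$$

For small $z$, this exceeds $z$ if $\theta>-c$ and is less than $z$ if $\theta<-c$. Hence $G(z)=z-cz^{1+\ell}+o(z^{1+\ell})$. Since $n^\ell=r^{2\ell+1}$,

$$
a_k=u_k-(c+o(1))\,r\,(u_k/r^2)^{1+\ell}.
$$

As $u_k/r^2=k/r^2+o(1)$, the sequence $a$ has profile $f(t)=Y(t)-ct^{1+\ell}$. Put $w=q+g-f$. This process has the law of $W$.

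*Queue length.* The $j$-th customer served arrives at time $a_{(j-m)^+}$. With $y_j=b_{j-1}-a_{(j-m)^+}$, formula (3) becomes

$$
d_k-b_k=\max(0,-y_1,\dots,-y_k). \tag{5}
$$

Since $m=qr+o(r)$, and in particular $m/r^2\to0$,

$$
y_j=r\,w(j/r^2)+o(r)\qquad\text{uniformly in } m<j\le Kr^2 . \tag{6}
$$

For $j\le m$ we have $(-y_j)^+=0$. For these $j$ we also have $(-w(j/r^2))^+=o(1)$, because $w(0)=q\ge0$. So, as in Lemma 2, $d$ has profile

$$
g(t)+\sup_{s\le t}(-w(s))^+=f(t)-q+\phi(w)(t).
$$

Lemma 1 now gives, locally uniformly in $t$,

$$
Q_n(r^2t/n)=m+N_a(r^2t)-N_d(r^2t)=r\,\phi(w)(t)+o(r).
$$

*Busy period.* Let $q>0$ and $\tau=\inf\{t:w(t)\le0\}$. Let $J$ be the least $j>m$ with $y_j<0$, or $n+m+1$ if there is none. By (5), $d_j=b_j$ for $j<J$. Each customer $j<J$ has arrived by time $d_{j-1}$. Customer $J$, if there is one, arrives strictly after $d_{J-1}$. The system is therefore first empty at time $b_{J-1}$.

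If $t<\tau$, then $w$ has a positive minimum on $[0,t]$, so (6) gives $J>tr^2$ for large $n$.

On $\{\tau<\infty\}$, the strong Markov property gives $w(\tau+h)=\sigma \widetilde B(h)+O(h)$ as $h\downarrow0$, for a standard Brownian motion $\widetilde B$. Almost surely $\liminf_{h\downarrow0}\widetilde B(h)/\sqrt h=-\infty$, so there are times $t>\tau$ arbitrarily close to $\tau$ with $w(t)<0$. For each such $t$, (6) gives $J\le\lceil tr^2\rceil$ for large $n$.

Thus $J/r^2\to\tau$ almost surely. Since $b$ is nondecreasing and $b_{\lfloor tr^2\rfloor}/r^2\to t$ for every $t$, it follows that $b_{J-1}/r^2\to\tau$. Both limits hold almost surely on the same space, so the convergence is joint. ∎
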